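# Complete Collapse and Revival of Rabi Oscillations in an Interacting Two-Component Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed expressions with proved error bounds are derived for the population dynamics of a driven two-component condensate in displaced harmonic traps. All motional modes and the full mean field are retained. When the generalised Rabi frequency equals the trap frequency and the displacement is small, the Rabi oscillations collapse completely and revive completely under a Jacobi elliptic envelope. This envelope is the same for every repulsive interaction strength outside a discrete set, and it differs from that of the ideal gas. It is obtained both from the Gross-Pitaevskii equations and from the $N$-atom Schrödinger equation, with no condition relating $N$ to the displacement. For a strong drive, a multimode formula replaces the two-mode result at small displacement, and complete revivals are shown to occur at large displacement.

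## I. Introduction

Two hyperfine states of $^{87}$Rb can be condensed in slightly displaced traps and coupled by an external field. Matthews *et al.* [1] found that under a sustained drive the Rabi oscillations of this mixture fade and later recur. The theory of the effect stands as follows.

**(a)** Williams *et al.* [2] averaged over the Rabi cycle and kept two motional states. Narayanan and Ramachandran [3] held the parameters of that model fixed and obtained a closed expression for the averaged population, with a single $\sin^2$ modulation. Neither step comes with an error estimate.

**(b)** Park and Eberly [4] froze the total density and described the dressed components as packets bouncing in tilted wells. This heuristic picture accounts for the partial revival seen in [1].

**(c)** Antonelli and Weishäupl [5] proved convergence to an averaged equation at large Rabi frequency, for coincident traps. Without interactions the problem is the quantum Rabi model, whose revivals are well understood [6].

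**(d)** For the related spin-orbit coupled gas, it has been argued that interactions hold all atoms in one mode, so that the centre of mass acts as the field of a Dicke model [7,8]. Hasan and Gietka [9] recently showed that this mapping is not exact. It requires a demonstration that all relative modes are suppressed, and they leave a quantitative theory of the interacting regime open.

Below, the envelope of the Rabi oscillations is obtained at arbitrary interaction strength, with controlled errors. The principal result concerns a drive resonant with the trap (Theorems 1 and 2). At zero detuning it says that the population imbalance is

$$Z(t)=\frac{\operatorname{cn}(\epsilon t/\sqrt2)}{\operatorname{dn}^2(\epsilon t/\sqrt2)}\,\cos t+O(\epsilon),\qquad k^2=\tfrac12 ,$$

over any fixed number of revivals. Here $2\epsilon$ is the trap separation in oscillator units and $k$ is the elliptic modulus. Theorems 3 and 4 treat the strongly coupled regime of [2,3]. We know of no earlier derivation, with controlled error, of these laws for the interacting gas.

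The method uses the moving frame of the harmonic potential theorem [10], a Lyapunov functional of the kind used for solitary waves [11], and, for $N$ atoms, a count of non-condensed particles in the spirit of [12]. The idea that interactions can protect a collective spin is known from other settings [13].

## II. A Modulated-Energy Method

### A. The model and its spin modes

As in [2,3], the scattering lengths are taken equal. In oscillator units of the $z$ motion, and in dimension $d\le3$, the normalised spinor obeys the Gross-Pitaevskii (GP) equation

$$i\partial_t\psi=\Big[h+g|\psi|^2+\tfrac12(\Omega\sigma_x+\delta\sigma_z)+\epsilon z\sigma_z\Big]\psi,\qquad h=-\tfrac12\nabla^2+\tfrac12z^2+\tfrac12\sum_{j<d}\omega_j^2x_j^2, \tag{1}$$

with $g>0$ and $\epsilon>0$. Write $\Omega=W\sin\theta$ and $\delta=W\cos\theta$ with $0<\theta<\pi$, so that $W$ is the generalised Rabi frequency. Put $\mathbf n=(\sin\theta,0,\cos\theta)$.

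Let $\eta>0$ be the normalised ground state, $(h+g\eta^2)\eta=\mu\eta$. It is a Schwartz function, even in each coordinate. The initial state is

$$\psi(x,0)=\eta(x-q_0\mathbf e_z)\,|1\rangle,\qquad |q_0|\le\epsilon .$$

The choice $q_0=-\epsilon$ is the ground state in the trap of $|1\rangle$, and $q_0=0$ is the choice of [2].

We use the standard fact that these defocusing equations have unique global solutions, which remain Schwartz functions with locally uniform bounds [14]. The one-component proofs apply, because the linear part is a pair of shifted oscillators plus a bounded matrix.

The Bloch vector is $\mathbf S=\langle\psi,\boldsymbol\sigma\psi\rangle$, and $Z=S_z$. Split $\mathbf S=S_\parallel\mathbf n+\mathbf S_\perp$. The drive rotates $\mathbf S_\perp$ about $\mathbf n$, so $Z$ oscillates about $S_\parallel\cos\theta$ with amplitude $|\mathbf S_\perp|\sin\theta$. The amplitude relative to its initial value is

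$$\mathcal V(t)=|\mathbf S_\perp(t)|/\sin\theta .$$

Define $A=h+g\eta^2-\mu$ and $B=A+1$. Since $\eta>0$, we have $A\ge0$ with kernel spanned by $\eta$. For a normalised spinor $v$, the GP energy in excess of that of $\eta$ is exactly

$$\mathcal E(v)=\langle v,Av\rangle+\tfrac g2\big\||v|^2-\eta^2\big\|^2 . \tag{2}$$

Here $\|\cdot\|$ is the $L^2$ norm, and inner products are antilinear in the first entry. With $\hat p=-i\partial_z$,

$$A(z\eta)=[A,z]\eta=-i\hat p\,\eta . \tag{3}$$

Put $\|f\|_X=\|h^{1/2}f\|$. This norm controls $\|f\|_{L^4}$, $\|zf\|$ and $\|\hat pf\|$. It is equivalent to $\langle f,Bf\rangle^{1/2}$, and for $f\perp\eta$ also to $\langle f,Af\rangle^{1/2}$.

Throughout, $T>0$ is fixed. Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $g$, the trap, $\theta$ and $T$.

Let $\mathcal H_o$ be the space of functions odd in $z$ and even in the other coordinates. On it $A$ has eigenvalues $0<\Delta_1\le\Delta_2\le\dots$, with eigenfunctions $\phi_l$. These are the spin modes. Put $z_l=\langle\phi_l,z\eta\rangle$, and let $\mathcal G$ be the set of $g>0$ for which some $\Delta_l$ equals $1$.

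**Lemma 1.** *For all $g>0$, $\Delta_1<1$. The set $\mathcal G$ is finite in every bounded interval. It contains no $g$ with $\mu-E_0<2\omega_{\min}$, where $E_0$ is the ground energy of $h$ and $\omega_{\min}$ is the smallest trap frequency.*

*Proof.* By (3), $\langle z\eta,Az\eta\rangle=\frac12$. Hence $\Delta_1\le1/(2\|z\eta\|^2)$. Stationarity under dilations of $z$ gives $\|z\eta\|^2=\|\hat p\eta\|^2+\frac g2\int\eta^4$. With the uncertainty relation this yields $\|z\eta\|^2>\frac12$, so $\Delta_1<1$.

Since $A\ge h-\mu$, we have $\Delta_2\ge1+2\omega_{\min}-(\mu-E_0)$. This gives the last claim.

For $g\ge0$ the operator $A+2g\eta^2$ is strictly positive on $\eta^\perp$. The implicit function theorem therefore continues $(\eta,\mu)\in D(h)\times\mathbb R$ analytically in $g$. The continued function remains the lowest eigenfunction of $h+g\eta^2$, so by (2) it is the ground state.

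Thus $A$ is a self-adjoint analytic family with fixed domain and compact resolvent. By Rellich's theorem [15], its eigenvalues on $\mathcal H_o$ can be labelled so that each is analytic on $[0,\infty)$. Their slopes are bounded by $\|\partial_g(g\eta^2-\mu)\|_\infty$, so only finitely many reach $1$ on a bounded interval. None is identically $1$: at $g=0$ that eigenvalue is the simple lowest one, and its branch drops below $1$. ∎

### B. The frame of the collective motion

Let $q,p,\mathbf s$ solve the classical Dicke equations

$$\dot q=p,\qquad \dot p=-q-\epsilon s_z,\qquad \dot{\mathbf s}=(W\mathbf n+2\epsilon q\,\mathbf e_z)\times\mathbf s, \tag{4}$$

starting from $(q_0,0,\mathbf e_z)$. The amplitude $\alpha=(q-ip)e^{-it}$ obeys

$$\dot\alpha=i\epsilon e^{-it}s_z . \tag{5}$$

Let $i\dot U=(\frac12W\mathbf n\cdot\boldsymbol\sigma+\epsilon q\sigma_z)U$ with $U(0)=1$. Then $\mathbf s=\langle1|U^\dagger\boldsymbol\sigma U|1\rangle$. The complex vector $\mathbf b=\langle2|U^\dagger\boldsymbol\sigma U|1\rangle$ precesses in the same way as $\mathbf s$, starting from $(1,i,0)$. We write $b=b_z$.

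The substitution

$$\psi(x,t)=e^{ipz+i\gamma(t)}\,U(t)\,v(x-q\mathbf e_z,t) \tag{6}$$

turns (1), without approximation, into

$$i\dot v=(A+F+\lambda)v+\epsilon zMv,\qquad M=\begin{pmatrix}0&\bar b\\ b&-2s_z\end{pmatrix},\qquad F=g(|v|^2-\eta^2). \tag{7}$$

The initial value is $v^0=\eta|1\rangle$. The real function $\lambda(t)$ can be prescribed freely by the choice of $\gamma$. The entry $M_{11}$ vanishes because the inertial force cancels the mean spin-dependent force.

To first order $v_2=\epsilon w$, where

$$i\dot w=Aw+b\,z\eta,\qquad w(0)=0,\qquad w(t)\in\mathcal H_o . \tag{8}$$

In the frame rotating about $\mathbf n$ at rate $W$, the vector $\mathbf b$ moves with speed $O(\epsilon|q|)$. Hence

$$b=\sum_{j=0,\pm1}\beta_j(t)e^{ijWt},\qquad|\beta_j|\le C,\qquad|\dot\beta_j|\le C\epsilon|q|,\qquad\beta_0(0)=\sin\theta\cos\theta . \tag{9}$$

The function $s_z$ has an expansion of the same form with the same bounds.

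Insert (9) in Duhamel's formula for (8) and integrate by parts. The $j$-th harmonic contributes

$$w_j=-(A+jW)^{-1}\Big\{\beta_j(t)e^{ijWt}-\beta_j(0)e^{-iAt}-\int_0^t\dot\beta_j(t')\,e^{ijWt'}e^{-iA(t-t')}dt'\Big\}z\eta \tag{10}$$

on any spectral subspace where the inverse exists.

### C. Control of the remainder

Let $\Pi=|2\rangle\langle2|$ and $R=-M\hat p+i[zM,\Pi]$. The operator $R$ is symmetric, is bounded from $X$ to $L^2$, and reverses $z$-parity. By (3),

$$Rv^0=-i\,bBz\eta\,|2\rangle . \tag{11}$$

Suppose that for some $t_1\le T/\epsilon$ and some $m$,

$$\|Bw(t)\|_X\le m\qquad(0\le t\le t_1). \tag{12}$$

Choose $\gamma$ so that $a=\langle\eta,v_1\rangle$ is positive. Put $r=v_1-\eta$ and $\rho=v_2-\epsilon w$, and define

$$\begin{aligned}G&=\mathcal E(v)+\|v_2\|^2-2\epsilon\operatorname{Re}\langle Bw,v_2\rangle+\epsilon^2\langle w,Bw\rangle\\&=\langle v_1,Av_1\rangle+\langle\rho,B\rho\rangle+\tfrac g2\big\||v|^2-\eta^2\big\|^2 .\end{aligned}$$

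Let $y=(G+\epsilon^4)^{1/2}$, so that $y(0)=\epsilon^2$. We work on the maximal interval on which $a\ge\frac12$ and $y\le1$.

The second form of $G$ bounds $\|\rho\|_X$, $\|F\|$ and $\|v_1-a\eta\|_X$ by $Cy$. Normalisation gives

$$1-a\le1-a^2=\|v_1-a\eta\|^2+\|v_2\|^2\le Cy .$$

Projecting (7) on $v^0$ and taking the real part gives

$$\lambda a=-\operatorname{Re}\big(\langle\eta,Fv_1\rangle+\epsilon\bar b\langle z\eta,v_2\rangle\big).$$

Altogether,

$$\|r\|_X+\|\rho\|_X+\|F\|+|\lambda|\le Cy,\qquad\|v_2\|_X\le C(y+\epsilon). \tag{13}$$

Only the last term of (7) changes $\mathcal E$ or $\|v_2\|^2$, and it commutes with all potentials. Hence

$$\frac d{dt}\big(\mathcal E+\|v_2\|^2\big)=\epsilon\langle v,Rv\rangle=-2\epsilon\operatorname{Im}\langle bBz\eta,v_2\rangle+O\big(\epsilon y(y+\epsilon)\big). \tag{14}$$

The second equality follows by expanding about $v^0$ and using (11). The term quadratic in $\epsilon w$ vanishes by parity.

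Next, (7) and (8) give

$$\frac d{dt}\langle Bw,v_2\rangle=i\langle bBz\eta,v_2\rangle-i\epsilon\langle Bw,bz\eta\rangle-i\big\langle Bw,(F+\lambda)v_2+\epsilon bzr-2\epsilon s_zzv_2\big\rangle . \tag{15}$$

The last bracket is $O(y(y+\epsilon))$. To see this, use (12), (13), the bound $|\langle Bw,Fv_2\rangle|\le\|Bw\|_{L^4}\|F\|\|v_2\|_{L^4}$, and the parity relation $\langle Bw,zw\rangle=0$. Finally,

$$\frac d{dt}\langle w,Bw\rangle=2\operatorname{Im}\langle Bw,bz\eta\rangle . \tag{16}$$

All the leading terms of (14)–(16) cancel in $\dot G$. This leaves $\dot y\le C\epsilon(y+\epsilon)$, and therefore

$$y\le\epsilon^2e^{C\epsilon t}+\epsilon(e^{C\epsilon t}-1).$$

For small $\epsilon$, the conditions $a\ge\frac12$ and $y\le1$ thus hold up to $t_1$. We have proved the following.

**Lemma 2.** *Under (12), for $\epsilon$ small enough and $t\le t_1$,*

$$\|v-(\eta,\epsilon w)\|_X\le C\epsilon^2(1+t).$$

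*The constant and the threshold on $\epsilon$ depend only on $g$, the trap, $T$ and $m$.*

### D. A drive resonant with the trap

Let $W=1$, $g\notin\mathcal G$ and $t\le T/\epsilon$. By (5), $|q|\le C$, so $\int_0^t|\dot\beta_j|\le C$. The three operators $A+j$ are boundedly invertible on $\mathcal H_o$, and $z\eta$ lies in the domain of every power of $A$. Hence (10) gives (12) with $t_1=T/\epsilon$. By Lemma 2,

$$\mathbf S=\mathbf s+O(\epsilon),\qquad\langle z\rangle=q+O(\epsilon).$$

It remains to solve (4). Put $\mathbf e_1=(-\cos\theta,0,\sin\theta)$ and $\mathbf e_2=\mathbf n\times\mathbf e_1$. Define $s_\parallel=\mathbf n\cdot\mathbf s$ and $\xi=e^{-it}(\mathbf e_1+i\mathbf e_2)\cdot\mathbf s$. Then $s_z=s_\parallel\cos\theta+\sin\theta\operatorname{Re}(\xi e^{it})$, and

$$\dot\xi=2i\epsilon q\,(\xi\cos\theta-s_\parallel e^{-it}\sin\theta),\qquad\dot s_\parallel=2\epsilon q\sin\theta\operatorname{Im}(\xi e^{it}).$$

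Together with (5) and $q=\operatorname{Re}(\alpha e^{it})$, this is a smooth system with a $2\pi$-periodic right side of order $\epsilon$. By the first-order averaging theorem [16], its bounded solutions stay within $O(\epsilon)$ of those of the averaged system for $t\le T/\epsilon$.

With $\Lambda=\epsilon\sin\theta/\sqrt2$, the averaged system is the classical Tavis-Cummings model

$$\dot\alpha=\tfrac{i\Lambda}{\sqrt2}\,\xi,\qquad\dot\xi=-i\sqrt2\Lambda\,\alpha s_\parallel,\qquad\dot s_\parallel=\sqrt2\Lambda\operatorname{Im}(\bar\alpha\xi).$$

Up to $O(\epsilon)$, the initial values are $\alpha=0$, $\xi=\sin\theta$ and $s_\parallel=\cos\theta$. Then $\alpha$ stays imaginary and $\xi$ stays real.

Setting $\xi=\sin\vartheta$ and $s_\parallel=\cos\vartheta$ gives $\ddot\vartheta=\Lambda^2\sin\vartheta$, the pendulum familiar from superradiance [17]. It is released from rest at $\vartheta=\theta$, so

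$$\xi=\sin\theta\,\frac{\operatorname{cn}}{\operatorname{dn}^2},\qquad s_\parallel=2k^2\frac{\operatorname{cn}^2}{\operatorname{dn}^2}-1,\qquad\alpha=\frac{i\sin\theta}{\sqrt2}\,\frac{\operatorname{sn}}{\operatorname{dn}},$$

with argument $\Lambda t$ and modulus $k=\cos(\theta/2)$. This gives the main result.

**Theorem 1.** *Let $W=1$, $g>0$ and $g\notin\mathcal G$. For small $\epsilon$, uniformly on $0\le t\le T/\epsilon$,*

$$Z(t)=\cos\theta\left[2k^2\frac{\operatorname{cn}^2\Lambda t}{\operatorname{dn}^2\Lambda t}-1\right]+\sin^2\theta\,\frac{\operatorname{cn}\Lambda t}{\operatorname{dn}^2\Lambda t}\,\cos t+O(\epsilon), \tag{17}$$

$$\mathcal V(t)=\frac{|\operatorname{cn}\Lambda t|}{\operatorname{dn}^2\Lambda t}+O(\epsilon),\qquad\Lambda=\frac{\epsilon\sin\theta}{\sqrt2},\qquad k=\cos\frac\theta2 . \tag{18}$$

### E. The $N$-atom problem

We keep $W=1$ and $g\notin\mathcal G$, and drop the mean-field assumption. Consider

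$$H_N=\sum_{i=1}^N\big[h+\tfrac12\mathbf n\cdot\boldsymbol\sigma+\epsilon z\sigma_z\big]_i+\frac1N\sum_{i<i'}J(x_i-x_{i'}),\qquad J(x)=g\ell^{-d}J_0(x/\ell).$$

Here $0<\ell\le1$. The fixed profile $J_0$ is an even Schwartz function with unit integral and nonnegative Fourier transform, for example a Gaussian. The initial state is $\psi(0)^{\otimes N}$, and $\mathbf S$ now denotes the mean of $\boldsymbol\sigma$ per atom.

Apply (6) to every atom, and call the resulting symmetric state $\Phi$. The interaction is unchanged, and the one-atom term becomes $h+\epsilon zM$. Below, $\langle\cdot\rangle$ is the expectation in $\Phi$, with one-atom operators acting on atom 1. Define

$$\tilde n=\frac1N\sum_i\delta_{x_i}-\eta^2,\qquad\mathcal D=\tfrac12\iint J(x-x')\,\tilde n(dx)\tilde n(dx')\ge0,\qquad\nu=J*\eta^2-g\eta^2,$$

$$\Gamma=\langle A+\Pi\rangle+\langle\mathcal D\rangle,\qquad\kappa^2=\epsilon^2+\ell^4+(N\ell^d)^{-1}.$$

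Taylor's formula gives $\|\nu\|+\|\nu\|_\infty\le C\ell^2$. Let $Q=1-|v^0\rangle\langle v^0|$. The gap of $A$ gives $\|Q\Phi\|_X^2\le C\Gamma$, where $X$ refers to atom 1. Consequently every bounded one-atom operator $\mathsf T$ satisfies

$$|\langle\mathsf T\rangle-\langle v^0,\mathsf Tv^0\rangle|\le C\|\mathsf T\|\sqrt\Gamma . \tag{19}$$

Up to a constant, the kinetic, trap and interaction energy per atom equals $\langle A+\nu\rangle+\langle\mathcal D\rangle$. Write $|f,2\rangle=f|2\rangle$, and put

$$\Theta=|v^0\rangle\langle Bw,2|,\qquad\Theta_*=|v^0\rangle\langle bBz\eta,2| .$$

Using (11) and $|\langle QRQ\rangle|\le C\Gamma$, the analogue of (14) is

$$\frac d{dt}\big(\Gamma+\langle\nu\rangle\big)=\epsilon\langle R\rangle=-2\epsilon\operatorname{Im}\langle\Theta_*\rangle+O(\epsilon\Gamma). \tag{20}$$

By (8), $\dot\Theta+i[A,\Theta]=i\Theta_*$. Hence

$$\frac d{dt}\langle\Theta\rangle=i\langle\Theta_*\rangle+i\epsilon\langle[zM,\Theta]\rangle+i\langle[F_N,\Theta]\rangle, \tag{21}$$

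where $F_N=N^{-1}\sum_{i\ge2}J(x_1-x_i)-g\eta^2(x_1)$. By (12) and (19), the middle term is $-i\epsilon\langle Bw,bz\eta\rangle+O(\epsilon\sqrt\Gamma)$.

To bound the last term, write $F_N=(J*\tilde n_1+\nu)(x_1)$ with $\tilde n_1=\tilde n-N^{-1}\delta_{x_1}$. Let $\mathsf m$ be the $L^2(dx_1)$ norm of $F_N$, which depends only on the other atoms. The Fourier transform of $J$ lies between $0$ and a constant independent of $\ell$. Therefore

$$\mathsf m^2\le C\iint J\,\tilde n_1\tilde n_1+C\ell^4\le C\big(\mathcal D+J(0)N^{-2}+\ell^4\big).$$

Fix the positions and spins of the other atoms, and let $\varphi$ be the resulting spinor of atom 1. Hölder's inequality gives

$$|\langle\varphi,[F_N,\Theta]\varphi\rangle|\le\mathsf m\|\varphi\|\Big(\|\eta\|_\infty\|Bw\|\|\varphi_2\|+\|Bw\|_{L^4}\|\varphi_2\|_{L^4}\Big)\le C\,\mathsf m\|\varphi\|\|\varphi_2\|_X .$$

Integrating over the other atoms and using the Cauchy-Schwarz inequality, we find $|\langle[F_N,\Theta]\rangle|\le C(\Gamma+\kappa^2)$.

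Now set

$$G_N=\Gamma+\langle\nu\rangle-\langle\eta,\nu\eta\rangle-2\epsilon\operatorname{Re}\langle\Theta\rangle+\epsilon^2\langle w,Bw\rangle .$$

By (19), $|G_N-\Gamma|\le\frac12\Gamma+C\kappa^2$. The leading terms of (16), (20) and (21) cancel as before, so $\dot G_N\le C\epsilon(\Gamma+\kappa^2)$. In the initial product state, $G_N=\langle\mathcal D\rangle\le J(0)/2N$.

Gronwall's inequality gives $\Gamma\le C\kappa^2$ for $t\le T/\epsilon$. Then (19) gives $\mathbf S=\mathbf s+O(\kappa)$, and Sec. II D supplies $\mathbf s$.

**Theorem 2.** *Under the hypotheses of Theorem 1, the exact $N$-atom evolution obeys (17) and (18) for $0\le t\le T/\epsilon$, with error at most*

$$C\big[\epsilon+\ell^2+(N\ell^d)^{-1/2}\big].$$

*The constant may depend on $J_0$, but not on $N$, $\ell$ or $\epsilon$. The fraction of atoms outside a single spinor orbital is $O(\kappa^2)$.*

### F. Strong drive and small displacement

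Return to (1), with any $g>0$, $W\ge2$ and $t\le\min(1/\epsilon,W^2)$.

Insert the expansion of $s_z$ in (5) and integrate by parts. The frequencies $jW-1$ have modulus at least $1$, so

$$|\alpha|\le C\epsilon\Big(1+\epsilon\int_0^t|\alpha|\Big).$$

Hence $|q|+|p|\le C\epsilon$ and $|\dot\beta_j|\le C\epsilon^2$.

We estimate $w$ in the norm $\|B\,\cdot\,\|_X$. By (10), $w_1=O(1/W)$. The same holds for the part of $w_{-1}$ with $A\le W/2$. The part of $z\eta$ with $A>W/2$ has norm $O(W^{-3})$, so Duhamel's formula bounds the rest of $w_{-1}$ by $CtW^{-3}\le C/W$. Therefore

$$w=-\sin\theta\cos\theta\,A^{-1}(1-e^{-iAt})z\eta+O(\epsilon^2t+W^{-1}), \tag{22}$$

and (12) holds uniformly in $W$.

The transformation (6) preserves the length of the Bloch vector. Since $\langle\eta,w\rangle=0$, Lemma 2 gives

$$|\mathbf S|^2=(1-2\|v_2\|^2)^2+4|\langle v_1,v_2\rangle|^2=1-4\epsilon^2\|w\|^2+O\big(\epsilon^3(1+t)\big).$$

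Moreover, $\psi$ lies within $O(\epsilon)$ in $X$ of $\eta$ times a constant unit spinor. So $\mathcal E(\psi)=O(\epsilon^2)$ and $\langle\psi,z\sigma_z\psi\rangle=O(\epsilon)$. Conservation of the total energy

$$\mathcal E(\psi)+\tfrac12WS_\parallel+\epsilon\langle\psi,z\sigma_z\psi\rangle$$

then gives $S_\parallel=\cos\theta+O(\epsilon^2/W)$. Substituting these estimates and (22) in $\mathcal V^2\sin^2\theta=|\mathbf S|^2-S_\parallel^2$ proves the following.

**Theorem 3.** *For every $g>0$, small $\epsilon$, $W\ge2$ and $0\le t\le\min(1/\epsilon,W^2)$, we have $S_\parallel=\cos\theta+O(\epsilon^2/W)$ and*

$$\mathcal V(t)=1-8\epsilon^2\cos^2\theta\sum_l\frac{z_l^2}{\Delta_l^2}\sin^2\frac{\Delta_lt}2+O\Big(\epsilon^3(1+t)+\frac{\epsilon^2}W\Big). \tag{23}$$

### G. Strong drive and large displacement

Let $g>0$ be arbitrary and $t\le T$. Put $D=\epsilon\cos\theta$, $c_+=\cos(\theta/2)$ and $c_-=\sin(\theta/2)$. In this subsection $C$ is independent of $\epsilon$ and $\theta$, while $C'$ may depend on both. Neither depends on $W$.

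We use the norm $\|f\|_Y=\|hf\|$. For $d\le3$ it satisfies $\|f\varphi\|_Y\le C\|f\|_{H^2}\|\varphi\|_Y$, and $H^2$ is an algebra.

In the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma=\sigma_3$, we have $\sigma_z=\sigma_3\cos\theta+\sigma_1\sin\theta$ and $|1\rangle=(c_+,c_-)$. The spinor $u=e^{iWt\sigma_3/2}\psi$ obeys

$$i\dot u=\big[h+Dz\sigma_3+g|u|^2+\epsilon\sin\theta\,z\,\Sigma(Wt)\big]u,\qquad\Sigma(\tau)=\sigma_1\cos\tau-\sigma_2\sin\tau . \tag{24}$$

Let $u^{\rm av}$ solve (24) without its last term, and let $\tilde\Sigma$ be a bounded primitive of $\Sigma$. The function

$$u^{\rm av}-iW^{-1}\epsilon\sin\theta\,z\tilde\Sigma(Wt)\,u^{\rm av}$$

satisfies (24) and the initial condition up to $C'/W$ in $Y$. The linear propagator of (24) is bounded on $Y$ uniformly in $W$, because $\|[h,z]f\|\le C\|f\|_Y$. The nonlinearity is locally Lipschitz on $Y$. Gronwall's inequality and continuity give $\|u-u^{\rm av}\|_Y\le C'/W$ for large $W$.

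Now put $q_\pm=q_0\cos t\mp D(1-\cos t)$ and $L=q_+-q_-=-4D\sin^2(t/2)$. With suitable phases $\gamma_\pm(t)$, write

$$u^{\rm av}_\pm=c_\pm e^{i\dot q_\pm z+i\gamma_\pm}f_\pm(x-q_\pm\mathbf e_z,t).$$

Then

$$i\dot f_\pm=\big[h+gc_\pm^2|f_\pm|^2+gc_\mp^2|f_\mp(x\pm L\mathbf e_z)|^2\big]f_\pm,\qquad f_\pm(0)=\eta . \tag{25}$$

Compare these with the uncoupled solutions

$$i\dot\chi_\pm=(h+gc_\pm^2|\chi_\pm|^2)\chi_\pm,\qquad\chi_\pm(0)=\eta .$$

The comparison is an instance of the nonlinear superposition of separated packets [18]. Since $\chi_\pm$ are Schwartz functions, they solve (25) up to $C/(1+|L|)$ in $Y$. The time integral of this error is at most $C|D|^{-1/2}$.

The Lipschitz constants in (25) do not depend on $L$, because $H^2$ is translation invariant. For large $|D|$, Gronwall's inequality therefore gives

$$\|f_\pm-\chi_\pm\|_Y\le C|D|^{-1/2}.$$

It also gives $\|\chi_+-\chi_-\|_Y\le C|c_+^2-c_-^2|=C|\cos\theta|$.

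Up to $C'/W$, the amplitude $\mathcal V$ is the modulus of

$$I[f]=\int\bar f_+(x)\,f_-(x+L\mathbf e_z)\,e^{-i\dot Lz}\,dx .$$

Inserting $L=(z+L)-z$ under the integral gives $|LI|\le\|zf_+\|+\|zf_-\|$. Integration by parts gives $|\dot LI|\le\|\hat pf_+\|+\|\hat pf_-\|$. Also $L^2+\dot L^2=16D^2\sin^2(t/2)$.

At multiples of $2\pi$ we have $L=\dot L=0$, so that $|I|\ge1-\frac12\|f_+-f_-\|^2$. Collecting these bounds gives the last result.

**Theorem 4.** *For every $g>0$, for $|D|$ large enough and $0\le t\le T$,*

$$\big|\mathcal V(t)-|I[\chi]|\big|\le\frac C{\sqrt{|D|}}+\frac{C'}W,\qquad\mathcal V(t)\le\frac C{|D\sin(t/2)|}+\frac{C'}W .$$

*At the times $t=2\pi,4\pi,\dots\le T$,*

$$\mathcal V(t)\ge1-C\Big(\frac1{|D|}+\cos^2\theta\Big)-\frac{C'}W .$$

## III. Results and Discussions

**(1)** Let $K$ be the complete elliptic integral of modulus $\cos(\theta/2)$. By (18), the Rabi amplitude vanishes at $\Lambda t=K,3K,\dots$ and returns to its initial value at $\Lambda t=2K,4K,\dots$, up to $O(\epsilon)$. At a collapse the atoms are in the lower dressed state, and the cloud oscillates rigidly with amplitude $\sqrt2\cos(\theta/2)$. The effect is present at $\delta=0$, where the strong-drive models [2,3] have no modulation. There the revival time is $5.24/\epsilon$.

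**(2)** The law (17) does not contain $g$, yet it needs interactions. For $g=0$ the Jaynes-Cummings solution gives $\mathcal V=|\cos\Lambda t|$, with revival time $4.44/\epsilon$ at $\delta=0$. Any repulsion lowers the spin-dipole frequency $\Delta_1$ below the trap frequency, while the centre of mass stays resonant. The limits $g\to0$ and $\epsilon\to0$ therefore do not commute.

**(3)** Theorem 2 establishes the suppression of relative modes called for in [9], for the displaced-trap coupling and for one-atom observables. A general mean-field error bound of the form $e^{Ct}/N$ would need $N$ exponentially large in $1/\epsilon$ to reach one revival. Here the choice $\ell=N^{-1/(d+4)}$ gives the error $O(\epsilon+N^{-2/(d+4)})$, with no relation between $N$ and $\epsilon$.

**(4)** Equation (23) replaces the main formula of [3]. That formula modulates the cycle-averaged imbalance, and can exceed $1$ when the initial value is $1$. Theorem 3 shows that the centre of the oscillation stays at $\cos^2\theta$ up to $O(\epsilon^2/W)$, and that the modulation belongs to the amplitude. The term $l=1$ reproduces the two-mode model [2] to lowest order in $\epsilon$ and $\cos\theta$. The bound $\Delta_1\le1/(2\|z\eta\|^2)$ shows that the period of this term grows at least as the square of the cloud size.

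**(5)** Irregular modulation was found numerically in [2] as the displacement was increased, a regime that [3] could not describe. Theorem 4 shows that regular behaviour returns at much larger displacement. If $1/\epsilon\ll|\delta|/\Omega\ll1$ and the drive is strong enough, complete collapses alternate with complete revivals at the trap period, for any fixed interaction strength.

**(6)** The results assume equal scattering lengths. Their constants are not uniform in $g$, and those of Theorems 1 and 2 deteriorate near $\mathcal G$. The experiment [1], a Thomas-Fermi cloud at intermediate displacement, is not claimed to lie within the proved ranges.

## IV. Conclusions

The envelope of Rabi oscillations in displaced traps has been derived for the interacting condensate, with error bounds and without truncating the motional modes. The main result is Eq. (17), an elliptic law of complete collapse and revival that does not depend on the interaction strength. It holds for the GP equations and for the $N$-atom dynamics. For a strong drive, Eq. (23) and Theorem 4 give the envelope at small and at large displacement.
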